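\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of mild criticality breaking]{A short proof of mild criticality breaking for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract} Barker and Prange proved that a solution to the three-dimensional Navier-Stokes equations with subcritical data is smooth if its $L^\infty_tL^{3-\delta}_x$ norm is at most $E$, for an explicit $\delta>0$ depending on $E$ and on the size of the data. We give a proof in a few lines, by stopping the solution when its maximum first reaches a given level. It uses only two of the ingredients of the original proof: the classical local theory and Tao's estimate in the critical space $L^\infty_tL^3_x$. The argument also saves one exponential in $1/\delta$. For the same reason, it yields the blow-up of the Orlicz norm $L^3(\log\log\log L)^{-\theta}$ conjectured by Tao.
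\vspace{0.3cm}

\section{Introduction}

We consider the Cauchy problem for the Navier-Stokes equations
\begin{equation}\label{e.nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
posed on $\R^3\times(0,\infty)$. By a weak Leray-Hopf solution we mean a solution in the sense of distributions which belongs to $C_w([0,\infty);L^2(\R^3))$ and obeys, for all $t\geq0$,
\begin{equation*}
\|u(\cdot,t)\|_{L^2}^2+2\int\limits_0^t\|\nabla u(\cdot,s)\|_{L^2}^2\,ds\leq\|u_0\|_{L^2}^2.
\end{equation*}
The rescaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves the equations and multiplies the $L^\infty_tL^q_x$ norm by $\lambda^{1-\frac3q}$. This norm is therefore \emph{critical} for $q=3$, \emph{subcritical} for $q>3$ and \emph{supercritical} for $q<3$. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that a bound on the critical norm implies regularity, and Tao \cite{Tao} made their result quantitative.

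Starting from Tao's estimate, Barker and Prange \cite[Theorem 1]{BP} obtained a criterion with an exponent slightly below $3$. The purpose of this note is to give a much shorter proof of their theorem, in the following stronger form. Throughout, $C_0\geq1$ and $c\geq1$ are the universal constants of Theorems \ref{theo.local} and \ref{theo.tao} below.

\begin{theorem}\label{theo.main}
For $M,E\in[1,\infty)$, set
\begin{equation}\label{e.defdelta}
\delta(M,E):=\frac{1}{\log(C_0M)+\exp\exp\big((4E)^c\big)}\in(0,\tfrac12].
\end{equation}
Let $u$ be a weak Leray-Hopf solution to \eqref{e.nse} with $u_0\in L^2(\R^3)\cap L^4(\R^3)$. Suppose that $\|u_0\|_{L^4}\leq M$ and that, for some $\delta\in[0,\delta(M,E)]$,
\begin{equation}\label{e.hyp}
\|u\|_{L^\infty(0,\infty;L^{3-\delta}(\R^3))}\leq E.
\end{equation}
Then $u$ is smooth on $\R^3\times(0,\infty)$.
\end{theorem}

Clearly $\delta(M,E)\to0$ as $M\to\infty$ or $E\to\infty$. The statement in \cite{BP} assumes in addition that $u$ is suitable, that $\|u_0\|_{L^2}\leq M$, and that $M$ and $E$ are large. Its explicit exponent is triple exponentially small in $E$, whereas \eqref{e.defdelta} is double exponentially small. We check in Remark \ref{rem.compare} that the exponent of \cite{BP} lies in $(0,\delta(M,E)]$, so that the original theorem is recovered together with its formula.

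The same proof gives a blow-up criterion in Orlicz spaces. We say that $u$ first blows up at $T^*\in(0,\infty)$ if $\|u(\cdot,t)\|_{L^\infty}$ is bounded on compact subintervals of $(0,T^*)$ but not on $(\frac12T^*,T^*)$.

\begin{theorem}\label{theo.orlicz}
Let $0<\theta<\frac3c$. Let $u$ be a weak Leray-Hopf solution to \eqref{e.nse} with $u_0\in L^2(\R^3)\cap L^4(\R^3)$, which first blows up at $T^*$. Then
\begin{equation}\label{e.orlicz}
\limsup_{t\uparrow T^*}\int\limits_{\R^3}\frac{|u(x,t)|^3}{\big(\log\log\log(e^{e^e}+|u(x,t)|)\big)^\theta}\,dx=\infty.
\end{equation}
\end{theorem}

This was conjectured by Tao \cite[Remark 1.6]{Tao}. The weaker statement with four logarithms is \cite[Theorem 2]{BP}, and it was recently localized in space by Barker and Popkin \cite{BPop}. We know of no earlier proof with three logarithms. Logarithmic improvements of non-endpoint criteria are older; see for instance \cite{CV}.

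\medskip

\noindent{\bf Comparison with earlier proofs.} The quantitative proof in \cite{BP} adapts an argument of Bulut \cite{Bulut} for the nonlinear Schr\"odinger equation, itself motivated in part by \cite{CH}. It proceeds as follows.
\begin{enumerate}[label=(\arabic*)]
\item The $L^3$ norm is interpolated between $L^{3-\delta}$ and $L^4$, and Tao's estimate is applied.
\item The outcome is combined with short-time estimates and eventual regularity to bound the $L^5_{t,x}$ norm uniformly in time.
\item An $L^4$ energy inequality is proved, with Calder\'on-Zygmund estimates for the pressure.
\item Time is sliced into intervals where the $L^5_{t,x}$ norm is small, and the energy inequality is iterated to recover the $L^4$ bound.
\end{enumerate}
The same scheme is followed in \cite{BPop}; see also the survey \cite{BPsurvey}. A second argument, sketched in \cite{BP}, combines eventual regularity, compactness of suitable solutions, persistence of singularities and \cite{ESS}. It gives no formula for $\delta$.

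We keep the idea behind (1), which is due to \cite{Bulut,BP}: when $\delta$ is small, even a very large subcritical bound has little effect on the critical norm. Our observation is that (2), (3) and (4) can be dropped altogether. They serve to pass from a critical norm back to a subcritical one. This is needed in \cite{Bulut}, where the critical theory provides a scale-invariant Strichartz norm. Tao's estimate, however, already bounds a subcritical norm, namely $\|u(\cdot,t)\|_{L^\infty}$. If one interpolates with that norm, a standard continuity argument closes at once. The iteration in (4) is also what costs the additional exponential.

No result of \cite{BP} is used below. The one deep input is Tao's estimate, which we quote just as \cite{BP} does and apply only to smooth, critically bounded solutions. Some critical input has to be expected: since $\|u\|_{L^{3-\delta}}\leq\max(\|u\|_{L^2},\|u\|_{L^3})$, the theorem of \cite{BP} implies that of \cite{ESS} for the solutions it considers.

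\section{Proof of regularity under a mild supercritical bound}
\label{sec.proof}

We first state the two known results that we use. A solution is called \emph{classical} on $[a,b]$ if $u$ and $p$ are smooth on $\R^3\times[a,b]$ and belong, with all their derivatives, to $L^\infty(a,b;L^2(\R^3))$. In that case $u\in C([a,b];H^2(\R^3))$, so $t\mapsto\|u(\cdot,t)\|_{L^q}$ is finite and continuous on $[a,b]$ for every $q\in[2,\infty]$.

\begin{known}[local theory]\label{theo.local}
There is a universal constant $C_0\geq1$ with the following property. Let $u$ be a weak Leray-Hopf solution to \eqref{e.nse} with $u_0\in L^2(\R^3)\cap L^4(\R^3)$ and $\|u_0\|_{L^4}\leq M$, where $M\geq1$. Set
\begin{equation*}
\tau:=(C_0M)^{-8}.
\end{equation*}
Then there is $T^*\in(2\tau,\infty]$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u$ is classical on every compact subinterval of $(0,T^*)$;
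\item $\|u(\cdot,t)\|_{L^\infty}\leq C_0Mt^{-\frac38}$ for $0<t\leq2\tau$;
\item if $T^*<\infty$, then $\|u(\cdot,t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$.
\end{enumerate}
\end{known}

This is the local existence of a strong solution for data in $L^2\cap L^4$, combined with weak-strong uniqueness. It goes back to Leray \cite{Leray}. See \cite[Sections 3 and 4]{OP} for detailed proofs, and also \cite{Giga} for the $L^q$ theory and \cite{Serrin} for uniqueness.

\begin{known}[{Tao \cite[Theorem 1.2]{Tao}}]\label{theo.tao}
There is a universal constant $c\geq1$ with the following property. If $u$ is classical on $[a,b]$ and $\|u\|_{L^\infty(a,b;L^3(\R^3))}\leq A$ with $A\geq2$, then
\begin{equation}\label{e.tao}
\|u(\cdot,b)\|_{L^\infty}\leq(b-a)^{-\frac12}F(A),\qquad\text{where}\quad F(A):=\exp\exp\exp(A^c).
\end{equation}
\end{known}

The proof of Theorem \ref{theo.main} takes two steps.

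\medskip

\noindent{\bf Step 1: a level that the solution cannot reach.} We show that it is enough to control the $L^3$ norm of the part of $u$ lying below one sufficiently high level.

\begin{proposition}\label{prop.level}
Let $u$, $\tau$ and $T^*$ be as in Theorem \ref{theo.local}. Suppose that there are $A\geq2$ and $K>\tau^{-\frac12}F(A)$ such that
\begin{equation}\label{e.trunc}
\int\limits_{\{x:\,|u(x,t)|\leq K\}}|u(x,t)|^3\,dx\leq A^3\qquad\text{for almost every }t\in(\tau,T^*).
\end{equation}
Then $T^*=\infty$, and $\|u(\cdot,t)\|_{L^\infty}<K$ for all $t\geq\tau$.
\end{proposition}

\begin{proof}
By (i), the function $t\mapsto\|u(\cdot,t)\|_{L^\infty}$ is continuous on $[\tau,T^*)$. By (ii), on $[\tau,2\tau]$ it is at most $C_0M\tau^{-\frac38}=\tau^{-\frac12}<K$. Suppose that it takes the value $K$ in $[\tau,T^*)$, and let $T$ be the first time at which it does. Then $T>2\tau$ and $|u|\leq K$ on $\R^3\times[\tau,T]$. For these times the integral in \eqref{e.trunc} is over all of $\R^3$, so $\|u\|_{L^\infty(\tau,T;L^3(\R^3))}\leq A$. Theorem \ref{theo.tao} on $[\tau,T]$ now gives
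\begin{equation*}
K=\|u(\cdot,T)\|_{L^\infty}\leq(T-\tau)^{-\frac12}F(A)\leq\tau^{-\frac12}F(A)<K,
\end{equation*}
a contradiction. Hence $\|u(\cdot,t)\|_{L^\infty}<K$ on $[\tau,T^*)$, and $T^*=\infty$ by (iii).
\end{proof}

\noindent{\bf Step 2: choice of the level.} Let $u$ be as in Theorem \ref{theo.main}. Take $A:=4E$ and $K:=\exp\big(4/\delta(M,E)\big)$. By \eqref{e.defdelta},
\begin{equation*}
K=(C_0M)^4F(A)^4=\tau^{-\frac12}F(A)^4>\tau^{-\frac12}F(A).
\end{equation*}
Since $\delta\leq\delta(M,E)$, we have $K^\delta\leq e^4<4^3$. Using \eqref{e.hyp} and $E\geq1$, we get for almost every $t$
\begin{equation*}
\int\limits_{\{x:\,|u(x,t)|\leq K\}}|u(x,t)|^3\,dx\leq K^\delta\int\limits_{\R^3}|u(x,t)|^{3-\delta}\,dx\leq4^3E^{3-\delta}\leq A^3.
\end{equation*}
Proposition \ref{prop.level} yields $T^*=\infty$, so $u$ is smooth on $\R^3\times(0,\infty)$ by (i). Theorem \ref{theo.main} is proved.\qed

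\begin{remark}\label{rem.compare}
The exponent defined in \cite[Section 2, Step 3]{BP} is
\begin{equation*}
\delta_{BP}=\min\Big(\frac3{4c'\Lambda-3},\frac12\Big),\qquad\Lambda=\log(3M)+\alpha(\log M)^{\frac15}\exp\exp\exp(\beta E^{c'}),
\end{equation*}
where $\alpha,\beta>0$ and $c'\geq1$ are universal, and $M,E$ exceed a sufficiently large universal constant. For such $M$ and $E$ we have $\Lambda\geq3$, hence $4c'\Lambda-3\geq3\Lambda$. Since $\exp(\beta E)$ grows faster than $(4E)^c$, we also have
\begin{equation*}
\frac1{\delta_{BP}}\geq\Lambda\geq\log M+\alpha\exp\exp\exp(\beta E)\geq\log(C_0M)+\exp\exp\big((4E)^c\big).
\end{equation*}
Thus $\delta_{BP}\leq\delta(M,E)$, and \cite[Theorem 1]{BP} follows by taking $\delta=\delta_{BP}$ in Theorem \ref{theo.main}.
\end{remark}

\begin{remark}
Suppose that the bound \eqref{e.hyp} is known only on a finite interval $(0,S)$. The same proof shows that $\|u(\cdot,t)\|_{L^\infty}<K$ for $\tau\leq t<\min(S,T^*)$. Hence $T^*>S$, and $u$ is smooth on $\R^3\times(0,S]$.
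\end{remark}

\section{Blow-up of the triple logarithmic Orlicz norm}

We prove Theorem \ref{theo.orlicz} directly from Proposition \ref{prop.level}. Apply Theorem \ref{theo.local} with $M:=\max(1,\|u_0\|_{L^4})$. By (i) and (iii), the time $T^*$ given there is the first blow-up time of $u$, so it is finite. Write
\begin{equation*}
\ell(s):=\log\log\log(e^{e^e}+s),\qquad\Phi(s):=s^3\ell(s)^{-\theta}\qquad(s\geq0).
\end{equation*}
The function $\ell$ is increasing and $\ell(0)=1$.

Suppose that \eqref{e.orlicz} fails. Then $\int\Phi(|u(x,t)|)\,dx$ is bounded for $t<T^*$ close to $T^*$. It is also bounded on compact subintervals of $(0,T^*)$, by (i) and $\Phi(s)\leq s^3$. Let $L$ be a bound for it on $[\tau,T^*)$.

For $A\geq2$, set $K:=2\tau^{-\frac12}F(A)$. As $\tau$ is fixed, $\ell(K)\leq2A^c$ for all large $A$. For such $A$ and all $t\in[\tau,T^*)$,
\begin{equation*}
\int\limits_{\{x:\,|u(x,t)|\leq K\}}|u(x,t)|^3\,dx\leq\ell(K)^\theta\int\limits_{\R^3}\Phi(|u(x,t)|)\,dx\leq2^\theta LA^{c\theta}.
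\end{equation*}
Since $c\theta<3$, the right hand side is at most $A^3$ once $A$ is large enough. Proposition \ref{prop.level} then gives $T^*=\infty$, a contradiction.\qed

\begin{remark}
We have $\Phi(\lambda s)\leq\lambda^3\Phi(s)$ for $\lambda\geq1$. Hence \eqref{e.orlicz} implies that the Orlicz norm $\inf\{\lambda>0:\int\Phi(|u(x,t)|/\lambda)\,dx\leq1\}$ is unbounded as $t\uparrow T^*$. This is the quantity appearing in Tao's conjecture.
\end{remark}

\section{Final discussion: the role of the critical estimate}

The two steps of Section \ref{sec.proof} do not depend on the form of $F$. If \eqref{e.tao} holds with another function $F\geq e^2$, then Theorem \ref{theo.main} holds with
\begin{equation*}
\delta(M,E)=\frac1{\log(C_0M)+\log F(4E)}.
\end{equation*}
Any improvement of the critical estimate therefore carries over immediately.

Proposition \ref{prop.level} also shows how far the method is from the Type I problem discussed in \cite[Section 4]{BP}. Suppose that $u$ is bounded in $L^\infty_tL^{3,\infty}_x$, say $|\{x:|u(x,t)|>s\}|\leq N^3s^{-3}$ for all $s,t>0$. Use this bound for $s\geq1$, and Chebyshev's inequality with the energy inequality for $s<1$. For $K\geq1$ we obtain
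\begin{align*}
\int\limits_{\{x:\,|u(x,t)|\leq K\}}|u(x,t)|^3\,dx&\leq\int\limits_0^K3s^2\,|\{x:|u(x,t)|>s\}|\,ds\\
&\leq3\|u_0\|_{L^2}^2+3N^3\log K.
\end{align*}
With $K=2\tau^{-\frac12}F(A)$, condition \eqref{e.trunc} would hold for large $A$ if \eqref{e.tao} were known with $\log F(A)=o(A^3)$. The triple exponential is far too large for this, and we obtain no result in the Type I case.

\end{document}
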